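\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}
\newtheorem*{defi}{Definition}
\newtheorem*{que}{Question}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\of}{\mathcal{O}}
\newcommand{\pn}{\mathbb{P}}

\begin{document}
\title{\textbf{The Levi problem on holomorphic symplectic manifolds and the neighbourhoods of fixed loci}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper asks how much of an irreducible holomorphic symplectic manifold $X$ can be recovered from a small neighbourhood of a subvariety, in particular of a fixed component of a symplectic involution. For fixed components of positive dimension, and for all subvarieties of more than half the dimension, we recover the whole of $X$ up to bimeromorphic equivalence. We deduce this from a sharp answer to the Levi problem on $X$, valid in every dimension and for every deformation type, known or not.

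Symplectic involutions of K3 surfaces were classified by Nikulin \cite{Nik}. Camere \cite{Cam} listed the possible fixed loci on fourfolds with $b_2=23$, found that there is always a fixed surface, and conjectured that it is never abelian. Mongardi \cite{Mon} proved this for the deformations of the Hilbert square of a K3 surface; according to a recent preprint of Fu, Wang and Zheng \cite{FWZ}, these are all the fourfolds with $b_2=23$. Hilbert schemes and Kummer varieties of any dimension are treated in \cite{KMO}. These works go from $X$ to the fixed locus, while we go in the opposite direction.

The Levi problem asks for the global properties of locally Stein domains. It was solved on $\pn^N$ by Fujita \cite{Fuj} and Takeuchi \cite{Tak}, and studied on homogeneous spaces by Hirschowitz \cite{Hir} and under positivity of the bisectional curvature by Elencwajg \cite{Ele} and Greene and Wu \cite{GW}. These methods need vector fields or a sign on the curvature, and $X$ has neither. The closest earlier result on $X$ that we know of is Verbitsky's vanishing theorem for line bundles \cite{Ver2}, whose method covers the complement of a divisor.

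Our main result is Theorem \ref{main} in Section \ref{secmain}. \emph{If $\dim X=2n$, every locally Stein open subset of $X$, other than $X$, has a strictly quaternionic plurisubharmonic exhaustion.} Its coherent cohomology therefore vanishes in degrees greater than $n$, and this bound is sharp. The theorem also covers domains spread over $X$. The proof combines the classical second variation estimate for the boundary distance \cite{Tak,Ele,GW} with the heat flow, which Ni and Tam \cite{NT} applied to plurisubharmonic functions in nonnegative curvature. On $X$ the curvature terms cancel along quaternionic lines, and strict positivity comes from the holonomy instead. These steps are prepared in Sections \ref{secihs}, \ref{secheat} and \ref{secdist}.

The other sections contain the consequences. In Section \ref{secext} we show that meromorphic functions and maps defined near the subvarieties mentioned above extend to $X$, as Barth \cite{Bar} and Rossi \cite{Ros} showed for functions on $\pn^N$. In Section \ref{secinv} we apply this to symplectic involutions. In Section \ref{seccov} we prove that every branched covering of $X$ of degree $d$ has a point where at least $\min(d,n+1)$ sheets come together, which is the bound of Gaffney and Lazarsfeld \cite{GL} for $\pn^n$. In Section \ref{seclevi} we exclude, for $n\geq3$, real-analytic Levi-flat hypersurfaces and exceptional minimal sets of codimension one foliations, as Lins Neto \cite{LN} did for $\pn^n$.

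\section{Irreducible holomorphic symplectic manifolds}\label{secihs}

We first fix the notation; the general theory can be found in \cite{Bea}.

\begin{defi}
An irreducible holomorphic symplectic manifold is a simply connected compact K\"ahler manifold whose holomorphic 2-forms are the multiples of one symplectic form $\omega$.
\end{defi}

From now on $X$ is such a manifold, of complex dimension $2n$. It is not assumed to be projective.

\textbf{The hyperk\"ahler metric.} Each K\"ahler class contains a unique Ricci-flat metric $g$. This metric is real-analytic, its holonomy group is $Sp(n)$, and it has parallel complex structures $I,J,K=IJ$, where $I$ is the given one. We fix such a metric. A sum $\sum_A$ always runs over $A=1,I,J,K$. The curvature tensor is normalized so that $R(a,e,e,a)$ is the sectional curvature of an orthonormal pair.

\begin{lem}\label{curv}
For all tangent vectors $a,b,e$ at a point we have $\sum_A R(a,Ae,Ae,b)=0$.
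\end{lem}
\textbf{Proof.} The sum is symmetric in $a$ and $b$, so we may take $a=b$. On a K\"ahler manifold the Bianchi identity gives
\[R(a,e,e,a)+R(a,Ie,Ie,a)=R(a,Ia,Ie,e).\]
The operator $R(a,Ia)$ commutes with $J$, and $IJ=-JI$. Hence the right-hand side changes sign when $e$ is replaced by $Je$. \qed\\

\textbf{The quaternionic Hessian.} For a smooth function $u$ put
\[Lu(e)=\nabla^2u(e,e)+\nabla^2u(Ie,Ie),\qquad Qu(e)=Lu(e)+Lu(Je).\]
Thus $Lu$ is the Levi form: if $x(\zeta)$ is a holomorphic disc whose derivative at $0$ along the real axis is $e$, then $Lu(e)=\Delta_\zeta(u\circ x)(0)$. The form $Qu$ is a section of the bundle $\mathcal Q$ of real quadratic forms invariant under $I,J,K$. It satisfies
\begin{equation}\label{chain}
Q(\varphi\circ u)(e)=\varphi'(u)\,Qu(e)+\varphi''(u)\sum\nolimits_A du(Ae)^2 .
\end{equation}
Following \cite{AV}, we call $u$ \emph{quaternionic plurisubharmonic} if $Qu\geq0$, and \emph{strictly} so if $Qu$ is positive definite. We abbreviate this to \emph{$\mathbb H$-psh}. All these notions make sense on any manifold with a local biholomorphism to $X$, by pulling back $g,I,J,K$.

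\textbf{Thick subvarieties.} A complex submanifold is \emph{trianalytic} if its tangent spaces are stable under $J$. We call a compact irreducible subvariety \emph{thick} if its dimension is greater than $n$, or if it is a trianalytic submanifold of positive dimension. When a statement about a thick subvariety of $X$ does not mention the metric, any hyperk\"ahler metric may be used.

\begin{lem}\label{maxpr}
The Levi form of a strictly $\mathbb H$-psh function has at least $n$ positive eigenvalues at every point. No such function exists in a neighbourhood of a thick subvariety.
\end{lem}
\textbf{Proof.} Let $\psi$ be strictly $\mathbb H$-psh. If $L\psi\leq0$ on a complex subspace $W$ of dimension $n+1$, then $W\cap JW$ contains some $e\neq0$, and $Q\psi(e)\leq0$. This proves the first assertion.

Suppose that $\psi$ is defined near a thick subvariety $S$, and let $x$ be a maximum point of $\psi_{|S}$. If $S$ is trianalytic, then $L\psi\leq0$ on the $J$-stable space $T_xS$, which is impossible. If $\dim S>n$, choose a germ $N$ of complex submanifold of dimension $n$ through $x$ on which $\psi$ is strictly plurisubharmonic. Then $S\cap N$ has positive dimension at $x$, contradicting the maximum principle. \qed

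\section{The heat equation}\label{secheat}

Let $P\to X$ be the principal $Sp(n)$-bundle of isometries $p:\mathbb H^n\to T_xX$ commuting with $I,J,K$. Let $\mu$ be the measure on $P$ given by the Riemannian volume and the Haar probability measure. The standard horizontal vector fields $B_1,\dots,B_{4n}$ preserve $\mu$; put $\mathcal L=\sum B_j^2$.

Since the holonomy is all of $Sp(n)$, any two points of $P$ are joined by a horizontal path. The $B_j$ are real-analytic, so by Nagano's theorem \cite{Nag} their iterated brackets span $TP$ everywhere. Hence the infimum $d_P(p,p')$ of the lengths of horizontal paths from $p$ to $p'$ is a continuous distance, and the equation $\partial_t=\mathcal L$ has a smooth heat kernel $k_t$. We need the following weak form of the Gaussian lower bound for sums of squares of vector fields.

\begin{teo}[Jerison and S\'anchez-Calle \cite{JS}]\label{gauss}
There is a constant $C>0$ such that
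\[k_t(p,p')\geq C^{-1}\exp\left(-C\,d_P(p,p')^2/t\right)\qquad\text{for all }p,p'\in P\text{ and }0<t\leq1 .\]
\end{teo}

Integrating $k_t(p,\cdot)$ over the fibres of $P$ gives the heat kernel of $X$. Recall that for every $r>0$ there is $c>0$ such that the latter kernel, with its derivatives up to order two, is $O(e^{-c/t})$ on pairs of points at distance at least $r$.

Fix a unit vector $v_0\in\mathbb H^n$. To a section $h$ of $\mathcal Q$ we attach the function $\widehat h(p)=h(pv_0)$ on $P$. As $Sp(n)$ is transitive on the unit sphere, $\widehat h$ records the values of $h$ on all unit vectors. Under this correspondence the rough Laplacian $\tr\nabla^2$ becomes $\mathcal L$.

\begin{pro}\label{comm}
For every distribution $f$ on $X$ and every $t>0$,
\[\widehat{Q(e^{t\Delta}f)}(p)=\int_P k_t(p,p')\,\widehat{Qf}(p')\,d\mu(p').\]
\end{pro}
\textbf{Proof.} By continuity we may take $f$ smooth. On a Ricci-flat manifold the Lichnerowicz formula reads
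\[\nabla^2(\Delta f)=(\tr\nabla^2+2\mathcal R)(\nabla^2f),\qquad \mathcal Rh(a,b)=\sum_{j,k}R(a,e_j,e_k,b)\,h(e_j,e_k),\]
where $(e_j)$ is an orthonormal basis. The operator $h\mapsto\sum_Ah(A\cdot,A\cdot)$ is parallel. It also commutes with $\mathcal R$, because $R$ is invariant under $I,J,K$. The eigenspaces of an element of $\mathcal Q$ are quaternionic, so such an element is a linear combination of forms $\sum_Ag(Ae,\cdot)^2$. By Lemma \ref{curv}, $\mathcal R$ vanishes on these forms. Hence $Q(\Delta f)=\tr\nabla^2(Qf)$.

Both sides of the formula therefore solve $\partial_t=\mathcal L$, with the same initial value. \qed\\

The next lemma is where irreducibility enters. It says that the heat flow spreads positivity from one direction to all the others, at a cost smaller than any exponential.

\begin{lem}\label{spread}
Given $r,\varepsilon>0$, there is $c_0>0$ with the following property. Let $h$ be a measurable section of $\mathcal Q$ on a ball $B(x,r)$, with $h\geq0$ and $\tr h\geq1$ almost everywhere. Then for all $p\in P_x$ and $0<t\leq1$,
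\[\int_{P_{|B(x,r)}}k_t(p,p')\,\widehat h(p')\,d\mu(p')\geq c_0\,e^{-\varepsilon/t}.\]
\end{lem}
\textbf{Proof.} Choose $\eta>0$ smaller than $r$ and than the injectivity radius, with $4C\eta^2\leq\varepsilon$. Since $d_P$ is continuous and $P$ is compact, there is an open neighbourhood $\mathcal V$ of $1$ in $Sp(n)$ such that $d_P(q,qa)<\eta$ for all $q\in P$ and $a\in\mathcal V$.

For $y\in B(x,\eta)$, let $p_y$ be the parallel transport of $p$ along the shortest geodesic from $x$ to $y$. Then $d_P(p,p_ya)<2\eta$ for $a\in\mathcal V$, so $k_t(p,p_ya)\geq C^{-1}e^{-\varepsilon/t}$ by Theorem \ref{gauss}.

A nonzero quadratic form cannot vanish on the open subset $\mathcal Vv_0$ of the sphere. The nonnegative forms of trace one make up a compact set, so there is $c_1>0$, depending only on $\mathcal V$, such that
\[\int_{\mathcal V}h(p_yav_0)\,da\geq c_1\tr h(y)\]
for almost all $y$. It remains to integrate over $B(x,\eta)$, whose volume is bounded below independently of $x$. \qed

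\section{The boundary distance}\label{secdist}

\begin{defi}
A domain over $X$ is a connected Hausdorff complex manifold $\Omega$ with a local biholomorphism $\pi:\Omega\to X$. It is locally Stein if every point of $X$ has a neighbourhood $B$ such that all the components of $\pi^{-1}(B)$ are Stein. A closed subset $M\subset X$ is pseudoconcave if every point of $X$ has a neighbourhood $B$ such that $B\setminus M$ is Stein or empty.
\end{defi}

The components of the complement of a pseudoconcave set are locally Stein domains. We will treat two kinds of domains together:
\begin{enumerate}
\item[(A)] $\Omega$ is a locally Stein domain over $X$, and $\pi$ is not an isomorphism;
\item[(B)] $\Omega=X\setminus Z$, where $Z$ is a nonempty compact trianalytic submanifold of complex codimension two.
\end{enumerate}

Let $\delta(x)$ be the supremum of the numbers $r$ such that all unit speed geodesics of $\Omega$ starting at $x$ are defined on $[0,r)$. It is finite: otherwise $\Omega$ would be complete, so $\pi$ would be a covering of the simply connected manifold $X$. For an open subset of $X$, the function $\delta$ is the distance to the complement.

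As in the proof of the Hopf--Rinow theorem, the closed balls around $x$ of radius less than $\delta(x)$ are compact. Hence every path in $X$ starting at $\pi(x)$, of length less than $\delta(x)$, lifts to a path starting at $x$. It follows that $\delta$ is $1$-Lipschitz. By compactness of the unit sphere, there is a unit speed geodesic
\[\gamma:[0,\delta(x))\longrightarrow\Omega,\qquad\gamma(0)=x,\]
which eventually leaves every compact subset of $\Omega$.

For small $s>0$ we have $\delta(y)\leq\delta(x)-s+d(y,\gamma(s))$, with equality at $y=x$. The right-hand side is smooth near $x$. We can choose $s$ locally uniformly in $x$, and then its Hessian is locally uniformly bounded. So $\delta$ is locally semiconcave, and
\[u=\delta^{-4}\]
is locally semiconvex. By Alexandrov's theorem $\delta$ and $u$ have second order Taylor expansions almost everywhere. The distributional Hessian of $u$ is a measure, whose absolutely continuous part is given by these expansions and whose singular part is nonnegative. Where $\delta$ is differentiable, its gradient is $-\gamma'(0)$.

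\begin{pro}\label{oka}
Let $\Omega$ be of type (A) or (B), and let $x$ be a point where $\delta$ has a second order Taylor expansion. Write $e\in T_x\Omega$ as $e^\parallel+e^\perp$, with $e^\parallel$ in the quaternionic line spanned by the gradient of $\delta$ and $e^\perp$ orthogonal to that line. Then
\[Qu(e)\geq8\,\delta(x)^{-6}\,|e^\parallel|^2 .\]
\end{pro}
\textbf{Proof.} Put $\ell=\delta(x)$. Let $c:[0,\ell]\to X$ be the geodesic extending $\pi\circ\gamma$, and let $T=c'$. Extend $e^\parallel$ and $e^\perp$ by parallel transport along $c$, and set
\[V(s)=e^\perp(s)+(1-s/\ell)\,e^\parallel(s).\]
We will show that
\begin{equation}\label{levi}
L(\delta^2)(e)\leq4|e^\parallel|^2-2\ell\int_0^\ell\big(R(T,V,V,T)+R(T,IV,IV,T)\big)\,ds .
\end{equation}
This is enough. Indeed, the field attached to $Je$ is $JV$. When we add \eqref{levi} for $e$ and for $Je$, the curvature terms cancel by Lemma \ref{curv}, and we get $Q(\delta^2)(e)\leq8|e^\parallel|^2$. Moreover $\sum_Ad(\delta^2)(Ae)^2=4\delta^2|e^\parallel|^2$. So \eqref{chain}, applied to $u=(\delta^2)^{-2}$, gives $Qu(e)\geq(-16+24)\,\delta^{-6}|e^\parallel|^2$.

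\textbf{The variation.} Take holomorphic discs $x(\zeta)$ in $\Omega$ and $y(\zeta)$ in $X$, centred at $x$ and $c(\ell)$, whose derivatives at $0$ along the real axis are $e$ and $V(\ell)$. In holomorphic coordinates centred at $c(\ell)$ put $y_\tau(\zeta)=y(\zeta)+c(\ell-\tau)$, for small $\tau\geq0$. Choose a smooth family of paths $\Gamma_{\zeta,\tau}:[0,\ell]\to X$ from $\pi(x(\zeta))$ to $y_\tau(\zeta)$ such that $\Gamma_{0,\tau}(s)=c((1-\tau/\ell)s)$ and
\[\frac{\partial\Gamma}{\partial\re\zeta}=V,\qquad\frac{\partial\Gamma}{\partial\im\zeta}=IV\qquad\text{at }(\zeta,\tau)=(0,0).\]
To obtain one, exponentiate $(\re\zeta)V+(\im\zeta)IV$, transported to the path $\Gamma_{0,\tau}$, and interpolate linearly between the corrections needed at the two ends. These corrections are $O(|\zeta|^2+|\zeta|\tau)$. Put
\[F(\zeta,\tau)=\ell\int_0^\ell|\Gamma'_{\zeta,\tau}(s)|^2ds-\delta(x(\zeta))^2 .\]
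The first term is at least the square of the length of $\Gamma_{\zeta,\tau}$.

We have $F(0,0)=0$. Since $V(\ell)$ and $IV(\ell)$ are orthogonal to $T(\ell)$, the first variation formula shows that $F(\cdot,0)$ has zero differential at $0$. Hence
\[F(\zeta,0)=\re(\alpha\zeta^2)+\beta|\zeta|^2+o(|\zeta|^2)\]
for some $\alpha\in\mathbb C$ and $\beta\in\mathbb R$. To compute $\beta$, add the second variation formulas for $V$ and $IV$. The boundary terms cancel, because holomorphic discs in a K\"ahler manifold are harmonic, and $|V'|=|e^\parallel|/\ell$. We find that $4\beta$ is the right-hand side of \eqref{levi} minus the left-hand side. So we have to prove that $\beta\geq0$.

\textbf{Type (B).} The geodesic $c$ is a shortest path from $x$ to $Z$. Hence $T_{c(\ell)}Z$ is orthogonal to $T(\ell)$, and by dimension it is the orthogonal complement of the quaternionic line spanned by $T(\ell)$. It contains $V(\ell)$, so we can take the disc $y$ inside $Z$. Then $F(\zeta,0)\geq0$, and $\beta\geq0$.

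\textbf{Type (A).} Suppose that $\beta<0$. Adding $\lambda\zeta^2T(\ell)$ to $y(\zeta)$, in the coordinates above, adds $2\ell\lambda$ to $\alpha$ and leaves $\beta$ unchanged. So we may assume that $\alpha=0$. We also have
\[F(\zeta,\tau)=F(\zeta,0)-2\ell\tau+O\big(\tau(|\zeta|+\tau)\big).\]
Hence, for small $\rho,\tau_0>0$, the function $F$ is negative on the connected set
\[D=\{|\zeta|\leq\rho,\ 0\leq\tau\leq\tau_0\}\setminus\{(0,0)\}.\]
For $(\zeta,\tau)\in D$ the path $\Gamma_{\zeta,\tau}$ is shorter than $\delta(x(\zeta))$, so it lifts to a path starting at $x(\zeta)$. Its end point $\tilde y_\tau(\zeta)$ is continuous on $D$ and holomorphic in $\zeta$, and $\tilde y_\tau(0)=\gamma(\ell-\tau)$.

If $\rho$ and $\tau_0$ are small enough, all these points lie in one Stein component of $\pi^{-1}(B)$, for a neighbourhood $B$ of $c(\ell)$. The points with $|\zeta|=\rho$ form a compact subset of that component. By the maximum principle its holomorphic hull, which is compact, contains $\gamma(\ell-\tau)$ for all $0<\tau\leq\tau_0$. This contradicts the choice of $\gamma$. \qed

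\section{Pseudoconvex domains}\label{secmain}

We come to the main theorem.

\begin{teo}\label{main}
Let $X$ be an irreducible holomorphic symplectic manifold of dimension $2n$, with any hyperk\"ahler metric.
\begin{enumerate}
\item Let $\Omega$ be a domain of type (A) or (B). On a neighbourhood of any compact subset of $\Omega$, the function $\delta^{-4}$ is a uniform limit of smooth strictly $\mathbb H$-psh functions.
\item If a locally Stein domain over $X$ contains a thick subvariety, then it is $X$ itself.
\item Let $M\subset X$ be a nonempty pseudoconcave set, or a nonempty compact trianalytic submanifold of complex codimension two. Then $X\setminus M$ has a smooth strictly $\mathbb H$-psh exhaustion function.
\end{enumerate}
\end{teo}

The symplectic form does not vanish identically on a thick subvariety, and some condition of this kind is needed in the second assertion, as Remark \ref{sharp} shows. We have not been able to decide whether it is the only one.

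\begin{que}
Can a locally Stein domain over $X$, other than $X$, contain a compact subvariety on whose smooth locus $\omega$ is not identically zero?
\end{que}

\textbf{Proof of Theorem \ref{main}.} The second assertion follows from the first and Lemma \ref{maxpr}. For the first, we run the heat flow of $X$ on pieces of $u=\delta^{-4}$ and glue the results.

\textbf{The local pieces.} Let $E\subset\Omega$ be compact. Choose $r>0$ such that, for each $x\in E$, the ball $B(x,5r)$ is relatively compact in $\Omega$ and $\pi$ maps it diffeomorphically onto $B(\pi(x),5r)$. Cover $E$ by finitely many balls $U_j=B(x_j,r)$ with $x_j\in E$. Let $\chi_j$ be a smooth function equal to $1$ on $B(x_j,3r)$ and supported in $B(x_j,4r)$. We regard $f_j=\chi_ju$ as a continuous function on $X$; its Hessian is a finite measure. Put
\[u_{j,t}=(e^{t\Delta}f_j)\circ\pi\qquad\text{on }U_j .\]
These functions are smooth and tend uniformly to $u$ as $t\to0$.

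If $y\in U_j\cap U_k$, then $f_j=f_k$ on $B(\pi(y),2r)$. The off-diagonal estimates for the heat kernel give $c>0$ such that
\begin{equation}\label{glue}
\|u_{j,t}-u_{k,t}\|_{C^2(U_j\cap U_k)}=O(e^{-c/t}).
\end{equation}

\textbf{Strict positivity.} Let $y\in U_j$, and compute $Qu_{j,t}$ at $y$ by Proposition \ref{comm}. The part of the measure $Qf_j$ outside $B(\pi(y),2r)$ contributes $O(e^{-c/t})$, after decreasing $c$ if necessary. On that ball $f_j=u$. There the singular part of $Qf_j$ is nonnegative. By Proposition \ref{oka}, the absolutely continuous part is nonnegative too, with trace at least $32\,\delta^{-6}$, and this is bounded below by a positive constant. Lemma \ref{spread}, with $\varepsilon=c/2$, gives
\begin{equation}\label{low}
Qu_{j,t}(e)\geq c_2\,e^{-c/2t}-O(e^{-c/t})
\end{equation}
for all unit vectors $e$ at points of $U_j$, with $c_2>0$ independent of $t$.

\textbf{Gluing.} Take smooth functions $\theta_j\geq0$ with compact support in $U_j$ and with $\sum\theta_j=1$ on a neighbourhood $W$ of $E$. Put $u_t=\sum\theta_ju_{j,t}$. On $W\cap U_k$ we have
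\[u_t-u_{k,t}=\sum_j\theta_j\,(u_{j,t}-u_{k,t}),\]
which is $O(e^{-c/t})$ in the $C^2$ norm by \eqref{glue}. By \eqref{low}, $u_t$ is strictly $\mathbb H$-psh on $W$ for small $t$. It tends uniformly to $u$, so the first assertion is proved.

\textbf{The exhaustion.} On $X\setminus M$ the function $u$ is positive and proper. For each integer $j\geq0$ the first assertion, applied to finitely many components, gives a smooth strictly $\mathbb H$-psh function $v_j$ near $\{u\leq j+2\}$ with $|v_j-u|<1/4$. Let $\sigma_j\geq0$ be smooth, equal to $1$ near $\{u\leq j+1\}$ and supported in $\{u<j+2\}$. Let $\kappa$ be a smooth convex function which is zero on $(-\infty,0]$ and has positive derivative on $(0,\infty)$. Put
\[\psi_j=\sigma_j\cdot\kappa\big(v_j-j+\tfrac12\big)\geq0 .\]
By \eqref{chain}, $\psi_j$ is $\mathbb H$-psh on $\{u\leq j+1\}$. It is positive and strictly $\mathbb H$-psh on the compact set $\{j\leq u\leq j+1\}$, and it is zero on $\{u\leq j-1\}$.

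Choose $C_0,C_1,\dots>0$ in turn so that $\sum_{k\leq j}C_k\psi_k$ is strictly $\mathbb H$-psh and at least $j$ on $\{j\leq u\leq j+1\}$. The locally finite sum $\psi=\sum C_j\psi_j$ is the required exhaustion. \qed

\begin{cor}\label{top}
Let $M$ be as in the third assertion of Theorem \ref{main}. Then:
\begin{enumerate}
\item $H^q(X\setminus M,\mathcal F)=0$ for all $q>n$ and every coherent sheaf $\mathcal F$ on $X\setminus M$;
\item $X\setminus M$ has the homotopy type of a CW complex of dimension at most $3n$;
\item if $M$ is a smooth real submanifold, the pair $(X,M)$ is $(n-1)$-connected.
\end{enumerate}
Moreover, any $n$ nonempty pseudoconcave subsets of $X$ have a common point.
\end{cor}
\textbf{Proof.} By Lemma \ref{maxpr} the Levi form of the exhaustion $\psi$ has at least $n$ positive eigenvalues. So $X\setminus M$ is $(n+1)$-complete, and the first assertion is the vanishing theorem of Andreotti and Grauert \cite{AG}.

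After a small perturbation $\psi$ is a Morse function. Its real Hessian has at least $n$ positive eigenvalues, so its indices are at most $3n$. This gives the second assertion. It also shows that, for a regular value $a$, the manifold $X$ is obtained from $M\cup\{\psi\geq a\}$ by attaching cells of dimension at least $n$. For large $a$ this set lies in a tubular neighbourhood of $M$, and the third assertion follows.

Finite unions of pseudoconcave sets are pseudoconcave. If $n$ nonempty ones had no common point, the first assertion and the Mayer--Vietoris spectral sequence for their complements would give $H^{2n}(X,\of_X)=0$. But this group is dual to $H^0(X,K_X)=\mathbb C$. \qed

\begin{rem}\label{sharp}
These bounds are sharp. Let $X\to\pn^n$ be a Lagrangian fibration. The preimage of a small ball of regular values is locally Stein, contains tori of dimension $n$, and has $H^n(\of)\neq0$. The preimage of a small product of annuli has the homotopy type of a closed manifold of real dimension $3n$. The preimages of $n+1$ general hyperplanes have no common point.
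\end{rem}

\section{Neighbourhoods of thick subvarieties}\label{secext}

Analytic continuation produces locally Stein domains, so Theorem \ref{main} yields extension theorems. We consider three kinds of sheaves of sets $\mathcal S$ on $X$:
\begin{enumerate}
\item[(a)] a reflexive coherent sheaf;
\item[(b)] the sheaf of meromorphic maps to a given compact K\"ahler manifold;
\item[(c)] given a hypersurface $D\subset X$ and a topological covering of $X\setminus D$, the sheaf which attaches to an open set $V$ the sections of the covering over $V\setminus D$.
\end{enumerate}

\begin{pro}\label{ext}
Let $\mathcal S$ be one of these sheaves. Let $S$ be an irreducible compact complex space, and let $\nu:S\to X$ be a holomorphic map with thick image. Then every section of $\nu^{-1}\mathcal S$ comes from a global section of $\mathcal S$.
\end{pro}
\textbf{Proof.} The sections of $\mathcal S$ satisfy the identity principle. Hence its space of germs is Hausdorff, and the components of this space are domains over $X$.

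We check that they are locally Stein. Let $\Omega_B$ be a component of the space of germs over a small coordinate ball $B$, and let $j:\Omega_B\to\widehat\Omega$ be its envelope of holomorphy. By the theorems of Cartan--Thullen and Oka, $\widehat\Omega$ is a Stein domain over $B$. The tautological section on $\Omega_B$ extends to $\widehat\Omega$, for the following reasons.

In case (a), $\mathcal S_{|B}$ is the kernel of a map of free sheaves. A section is thus a tuple of holomorphic functions satisfying holomorphic equations.

In case (b), we use Ivashkovich's theorem \cite{Iva}: a meromorphic map from a domain over a Stein manifold to a compact K\"ahler manifold extends to the envelope of holomorphy.

In case (c), the complement of the preimage of $D$ in $\widehat\Omega$ is the envelope of holomorphy of the corresponding complement in $\Omega_B$ \cite{GR,Dlo}. Connected coverings of the Stein manifold $B\setminus D$ are Stein, and holomorphic maps to Stein manifolds extend to envelopes of holomorphy.

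In each case the extended section defines a map $r:\widehat\Omega\to\Omega_B$ over $B$ with $r\circ j=\mathrm{id}$. The map $j\circ r$ is the identity on an open set, hence everywhere. So $\Omega_B$ is Stein.

Now a section of $\nu^{-1}\mathcal S$ is a lift of $\nu$ to one component $\Omega$ of the space of germs. The image of this lift is a compact irreducible subvariety of $\Omega$, of the same dimension as $\nu(S)$. If $\nu(S)$ is trianalytic, the image is a component of the preimage of $\nu(S)$, so it is trianalytic as well. In all cases it is thick. By Theorem \ref{main} the projection $\Omega\to X$ is an isomorphism, and its inverse is the required section. \qed

\begin{teo}\label{hartogs}
Let $U$ be a connected open neighbourhood of a thick subvariety of $X$. Then:
\begin{enumerate}
\item $H^0(X,\mathcal F)\to H^0(U,\mathcal F)$ is bijective for every reflexive coherent sheaf $\mathcal F$ on $X$;
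\item every meromorphic map from $U$ to a compact K\"ahler manifold extends meromorphically to $X$;
\item $\pi_1(U\setminus D)\to\pi_1(X\setminus D)$ is surjective for every hypersurface $D\subset X$.
\end{enumerate}
\end{teo}
\textbf{Proof.} The first two assertions follow from Proposition \ref{ext} and the identity principle. For the third, take the connected covering of $X\setminus D$ defined by the image of $\pi_1(U\setminus D)$. It has a section over $U\setminus D$, hence over $X\setminus D$, so it is trivial. \qed

\begin{cor}\label{bir}
Let $U\subset X$ and $U'\subset X'$ be connected open neighbourhoods of thick subvarieties in two irreducible holomorphic symplectic manifolds. Every biholomorphism $U\to U'$ extends to a bimeromorphic map $X\dashrightarrow X'$.
\end{cor}
\textbf{Proof.} The map and its inverse extend to dominant meromorphic maps. Their compositions are the identity on open sets, hence everywhere. \qed

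\section{Symplectic involutions}\label{secinv}

A symplectic automorphism of finite order preserves a K\"ahler class, and therefore the Ricci-flat metric in that class. As it also preserves $\omega$, it commutes with $I,J,K$. So its fixed components are trianalytic submanifolds, and those of positive dimension are thick.

\begin{teo}\label{germ}
Let $i$ and $i'$ be symplectic involutions of irreducible holomorphic symplectic manifolds $X$ and $X'$, and let $Z$ and $Z'$ be fixed components of positive dimension. Every isomorphism of germs $(X,Z)\cong(X',Z')$ which conjugates $i$ to $i'$ extends to a bimeromorphic map $X\dashrightarrow X'$ which conjugates $i$ to $i'$.

Moreover, let $Z\subset X$ be any compact connected trianalytic submanifold of positive dimension. Every holomorphic involution of a connected neighbourhood of $Z$ which fixes $Z$ pointwise extends to a bimeromorphic symplectic involution of $X$.
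\end{teo}
\textbf{Proof.} The extensions exist by Corollary \ref{bir}, and the relations between the maps persist by the identity principle. In the second assertion the extension multiplies $\omega$ by a constant. This constant is $1$, because $\omega_{|Z}\neq0$. \qed\\

By Camere's theorem \cite{Cam}, every symplectic involution of a fourfold with $b_2=23$ has a fixed surface. The germ along that surface therefore determines the fourfold and the involution up to bimeromorphic equivalence. Domains of type (B) give further information on such components, in any dimension and with no assumption on $b_2$.

\begin{pro}\label{codim2}
Let $Z$ be a fixed component of complex codimension two of a symplectic automorphism of finite order of $X$. Then the pair $(X,Z)$ is $(n-1)$-connected, and all the other fixed components are points.
\end{pro}
\textbf{Proof.} The first assertion is part of Corollary \ref{top}. Another fixed component of positive dimension would be a thick subvariety of $X\setminus Z$, against Theorem \ref{main} and Lemma \ref{maxpr}. \qed

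\section{Branched coverings}\label{seccov}

Let $f:Y\to X$ be a finite surjective map of degree $d$, where $Y$ is a normal irreducible compact complex space.

\begin{teo}\label{conn}
Let $S$ be an irreducible compact complex space and let $\nu:S\to X$ be a holomorphic map with thick image. Then $Y\times_XS$ is connected. In particular, the preimage in $Y$ of a thick subvariety of $X$ is connected.
\end{teo}
\textbf{Proof.} Since $Y$ is normal, $f_*\of_Y$ is reflexive. The stalk of $\nu^{-1}f_*\of_Y$ at $s$ is the product of the rings $\of_{Y,y}$ over the points $y$ with $f(y)=\nu(s)$. As $f$ is finite, a locally constant function on $Y\times_XS$ defines a section of this sheaf. By Proposition \ref{ext} that section comes from a holomorphic function on $Y$, which must be constant. \qed\\

The local degree $e(y)$ is the number of points near $y$ in the fibre of a general point near $f(y)$. The local degrees in each fibre add up to $d$. More generally, if $x$ is close enough to $f(y)$, the local degrees of the points of $f^{-1}(x)$ near $y$ add up to $e(y)$.

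We use Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA}. Let $\Lambda$ be a complete noetherian local domain of dimension $N$, and let $a_1,\dots,a_m$ lie in its maximal ideal. If $\Spec\Lambda/(a_1,\dots,a_m)$ is the union of two closed sets, neither of which contains the other, then their intersection has dimension at least $N-m-1$.

\begin{teo}\label{gl}
For every $0\leq k\leq\min(d-1,n)$ there is an irreducible subvariety $S_k\subset Y$ of codimension at most $k$ on which $e\geq k+1$. In particular, $e(y)\geq\min(d,n+1)$ at some point $y\in Y$.
\end{teo}
\textbf{Proof.} With Theorem \ref{conn} at hand, we can follow the idea of \cite{GL}. Take $S_0=Y$, and suppose that $S_k$ has been found for some $k<\min(d-1,n)$. Let $S$ be its normalization. The graph $\Gamma$ of $S\to Y$ is an irreducible component of $Y\times_XS$. If it is the only one, then $e=d\geq k+2$ on $S_k$, and we take $S_{k+1}=S_k$.

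Otherwise let $\Gamma'$ be the union of the other components. Since $\dim S\geq2n-k>n$, Theorem \ref{conn} shows that $\Gamma\cap\Gamma'\neq\emptyset$. The space $Y\times S$ is normal of dimension $2n+\dim S$, so its completed local rings are domains. The fibre product is locally defined in it by $2n$ equations. By Grothendieck's theorem, $\Gamma\cap\Gamma'$ has a component of dimension at least $\dim S-1$. Let $S_{k+1}$ be the image of this component in $Y$.

Each $y\in S_{k+1}$ is a limit of pairs of distinct points in a common fibre of $f$, one of which lies in $S_k$. Hence $e(y)\geq k+2$. \qed

\section{Levi-flat hypersurfaces and foliations}\label{seclevi}

A real hypersurface is Levi-flat if it is foliated by complex hypersurfaces. An elliptic K3 surface contains such hypersurfaces, for example the preimage of a circle of regular values. In dimension at least six the situation is that found by Lins Neto \cite{LN} for projective spaces, and Theorem \ref{main} allows us to adapt his arguments.

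\begin{teo}\label{flat}
Let $X$ be an irreducible holomorphic symplectic manifold of dimension $2n\geq6$. Then:
\begin{enumerate}
\item $X$ contains no compact real-analytic Levi-flat hypersurface;
\item the closure of every leaf of a singular holomorphic foliation of codimension one on $X$ meets the singular set of the foliation.
\end{enumerate}
\end{teo}
\textbf{Proof.} A real-analytic Levi-flat hypersurface $M$ has the equation $\re z_1=0$ in suitable local holomorphic coordinates, so it is pseudoconcave. If $M$ is compact, the pair $(X,M)$ is $2$-connected by Corollary \ref{top}. Hence $M$ is connected and simply connected. But by Haefliger's theorem \cite{Hae}, a compact simply connected manifold has no real-analytic foliation of codimension one.

For the second assertion, let the foliation be defined by a section of $\Omega^1_X\otimes N$ whose zero set $\Sigma$ has codimension at least two, where $N$ is a line bundle. We claim that $\Sigma$ has a component of codimension two. Otherwise $H^4(X,\mathbb C)\to H^4(X\setminus\Sigma,\mathbb C)$ is injective, and Bott's vanishing theorem on $X\setminus\Sigma$ gives $c_1(N)^2=0$. The map $S^2H^2(X,\mathbb C)\to H^4(X,\mathbb C)$ is injective for $n\geq2$ by \cite{Ver1}, so $c_1(N)=0$. As $X$ is simply connected, $N$ is then trivial, which contradicts $H^0(X,\Omega_X^1)=0$. This proves the claim. Since $2n-2>n$, such a component of $\Sigma$ is thick.

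Suppose now that the closure $M$ of a leaf does not meet $\Sigma$. Then $M$ is a compact union of leaves. Near each of its points, its complement is the product of a polydisc and an open subset of a disc, so $M$ is pseudoconcave. One component of $X\setminus M$ is then a locally Stein domain, different from $X$, which contains a thick subvariety. This contradicts Theorem \ref{main}. \qed

\end{document}
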